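\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\rh}{\widetilde{\mathrm{H}}}
\newcommand{\MC}{\mathcal{C}}
\newcommand{\MF}{\mathcal{F}}
\newcommand{\MG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\MS}{\mathcal{S}}
\newcommand{\MT}{\mathcal{T}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\qand}{\quad\mbox{and}\quad}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\del}{del}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\LCM}{LCM}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
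\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\title{Complementary homology of lattices from sets of atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Faridi, Veer and Welker proved that non-zero homology of a finite lattice gives rise, starting from any element of its proper part, to two complements whose lower intervals have homology in complementary degrees. We give a short proof of their theorem, including its statement about antichains, by splitting sets of atoms into two parts. The only facts taken for granted are the long exact homology sequence and the K\"unneth formula over a field. The argument also yields an inequality between Betti numbers.
\end{abstract}

\maketitle

\section{Introduction}

Two classical ways to compute the M\"obius function of a finite lattice are Rota's crosscut theorem \cite{Rot64}, which counts sets of atoms, and Crapo's theorem \cite{Cra66}, which sums over the complements of a fixed element. Here $x$ and $y$ are \emph{complements} if $x\wedge y=\hat0$ and $x\vee y=\hat1$. Both results have topological versions. Folkman \cite{Fol66} lifted the first to homology. The second led to the theorems of Baclawski \cite{Bac77} and Bj\"orner \cite{Bjo81} that the proper part $\overline L$ of a lattice $L$ is acyclic, and even contractible, when some element has no complement, and then to the homotopy complementation formula of Bj\"orner and Walker \cite{BW83}.

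Work on syzygies of monomial ideals suggested that complements should also divide the homology of a lattice between them. Throughout, lattices are finite and homology has coefficients in a fixed, arbitrary field $\KK$.

\begin{question}[\cite{Far19}, {\cite[Question 1.1]{FVW26}}]\label{que:main}
Suppose $\rh_k(\overline L)\neq0$, and write $k-2=a+b$ with $a,b\geq-1$. Must $L$ contain complements $x$ and $y$ for which $\rh_a\big((\hat0,x)_L\big)$ and $\rh_b\big((\hat0,y)_L\big)$ are both non-zero?
\end{question}

Special cases are settled in \cite{Far19,FS22}. Adiprasito, Bj\"orner, Hakavuori, Margaritis and Welker \cite{ABHMW24} showed that the answer is yes if one asks only for $x\vee y=\hat1$. Faridi, Veer and Welker obtained true complements, at the price of not prescribing $a$ and $b$. Their main theorem is the following, where $\MC(x)$ is the set of complements of $x$.

\begin{theorem}[{\cite[Theorem 1.2]{FVW26}}]\label{thm:main}
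Suppose $\rh_k(\overline L)\neq0$ with $k\geq0$, and let $x\in\overline L$. There are $y\in\MC(x)$, $z\in(\hat0,x]_L\cap\MC(y)$ and integers $a,b\geq-1$ with $a+b=k-2$ such that
\[
\rh_a\big((\hat0,z)_L\big)\neq0\qand\rh_b\big((\hat0,y)_L\big)\neq0 .
\]
If $\MC(x)$ is an antichain, then for the same $y$ and $a$, and for every $b'$,
\[
\rh_{b'}\big((\hat0,y)_L\big)\neq0\quad\Longrightarrow\quad\rh_{a+b'+2}(\overline L)\neq0 .
\]
\end{theorem}

The purpose of this paper is to give a simpler proof. The proof in \cite{FVW26}, the only earlier one we know, starts from the Bj\"orner--Walker theorem that $\overline L\setminus\MC(x)$ is contractible. It finds $y$ by a link and deletion argument, proves
$(y,\hat1)_L\setminus\MC(x)\simeq(\hat0,x)_L\setminus\MC(y)$
with Quillen's fiber lemma, and finds $z$ by a second link and deletion argument. For antichains it also uses the homotopy complementation formula.

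We work with sets of atoms instead of chains. Given a set of atoms with join $\hat1$, let $z$ be the join of its members below $x$, and let $y$ be the join of the others. Group the sets according to $y$. A group is empty if $x\vee y\neq\hat1$, and it is a cone if $x\wedge y\neq\hat0$. So only complements of $x$ contribute, and grouping according to $z$ finishes the proof. Neither theorem of Bj\"orner and Walker is needed. Upper intervals never occur, so the homotopy equivalence above and the fiber lemma are not needed either. The argument gives the quantitative statement
\begin{equation}\label{eq:bound}
\dim\rh_k(\overline L)\ \leq
\sum_{\substack{y\in\MC(x)\\ z\in(\hat0,x]_L\cap\MC(y)}}\ \sum_{a+b=k-2}
\dim\rh_a\big((\hat0,z)_L\big)\cdot\dim\rh_b\big((\hat0,y)_L\big).
\end{equation}

The ingredients are not new. The complex we use is the relative atomic complex (see Yuzvinsky \cite[Section 3]{Yuz99}), which is the lattice form of the Taylor complex. Splitting the generators of a monomial ideal into two sets, and bounding its Betti numbers by products, goes back to Kalai and Meshulam \cite{KM06} and Herzog \cite{Her07}. The analogue of \eqref{eq:bound} for Euler characteristics is the identity $\mu(\hat0,\hat1)=\sum_{y,z}\mu(\hat0,z)\mu(\hat0,y)$, known from Greene's work on the M\"obius algebra \cite{Gre73}. The plan of choosing $y$ first and $z$ second is that of \cite{FVW26}, and our inequality \eqref{eq:z} plays the role of their Lemma~3.4. What we add is the observation that, when the atoms are split at $x$, the terms of all non-complements visibly vanish.

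We also give a short induction for the second result of \cite{FVW26}, which answers Question~\ref{que:main} for face lattices.

\begin{theorem}[{\cite[Theorem 1.3]{FVW26}}]\label{thm:faces}
Let $\Delta$ be a simplicial complex with $\rh_k(\Delta)\neq0$, and write $k-2=a+b$ with $a,b\geq-1$. Then $\Delta$ has disjoint faces $\sigma$ and $\tau$, of dimensions $a+1$ and $b+1$, with $\sigma\cup\tau\notin\Delta$. In the face lattice $L=\Delta\cup\{\hat1\}$ they are complements, and $\rh_a\big((\hat0,\sigma)_L\big)$ and $\rh_b\big((\hat0,\tau)_L\big)$ are non-zero.
\end{theorem}

Section~\ref{s:prelim} recalls, with proofs, the standard facts we use. Section~\ref{s:main} proves Theorem~\ref{thm:main} and \eqref{eq:bound}. The remaining sections are supplements: Section~\ref{s:faces} proves Theorem~\ref{thm:faces}, Section~\ref{s:betti} translates \eqref{eq:bound} to monomial ideals, and Section~\ref{s:open} returns to Question~\ref{que:main}.

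\section{Preliminaries and the crosscut theorem}\label{s:prelim}

For a lattice $L$ we use the usual notation for open and half-open intervals, and $\overline L=(\hat0,\hat1)_L$. The homology of a poset is that of its \emph{order complex}, whose faces are the chains. In particular, the empty poset has $\rh_{-1}=\KK$.

A family $\MF$ of subsets of a finite set is \emph{convex} if $\rho\subseteq\rho'\subseteq\rho''$ and $\rho,\rho''\in\MF$ imply $\rho'\in\MF$. In other words, $\MF$ is a relative simplicial complex. Its chain complex $\KK\MF$ has basis $\MF$, and its differential is the simplicial boundary with the terms outside $\MF$ omitted. We grade $\KK\MF$ by \emph{cardinality} and put
\[
P(\MF)=\sum_i\dim \mathrm{H}_i(\KK\MF)\,t^i .
\]
Thus the empty family has $P=0$, and a simplicial complex $\Delta$ has $P(\Delta)=\sum_i\dim\rh_i(\Delta)\,t^{i+1}$. We write $\preceq$ for coefficientwise inequality of polynomials.

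For families on disjoint ground sets, let $\MF*\MG=\{\sigma\cup\tau:\sigma\in\MF,\ \tau\in\MG\}$. We call $\MF$ a \emph{cone} with apex $p$ if it is closed under both adding and removing $p$.

\begin{lemma}\label{lem:rules}
Let $\MF$ and $\MG$ be convex families on disjoint ground sets.
\begin{enumerate}
\item $P(\MF*\MG)=P(\MF)\,P(\MG)$.
\item If $\MF$ is a cone, then $P(\MF)=0$.
\item If $f$ is an order preserving map from $(\MF,\subseteq)$ to a finite poset $Q$, then its fibers are convex and
\[
P(\MF)\preceq\sum_{q\in Q}P\big(f^{-1}(q)\big).
\]
Equality holds if $N=\{q\in Q:P(f^{-1}(q))\neq0\}$ is an antichain.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the K\"unneth formula for $\KK(\MF*\MG)\cong\KK\MF\otimes\KK\MG$. Part (2) follows, since a cone has the acyclic factor $\{\emptyset,\{p\}\}$.

In (3), convexity is clear. For each order ideal $J\subseteq Q$, the family $f^{-1}(J)$ spans a subcomplex $K_J$ of $K_Q=\KK\MF$. Enlarging $J$ one element at a time gives a filtration with quotients $\KK f^{-1}(q)$, and the long exact sequence gives the inequality. If $N$ is an antichain, let $J$ be the order ideal it generates. Then $J\setminus N$ is also an order ideal, and $K_{J\setminus N}$ and $K_Q/K_J$ are acyclic by the inequality. So $K_Q$ has the homology of $K_J/K_{J\setminus N}$. This quotient is $\bigoplus_{q\in N}\KK f^{-1}(q)$, because distinct elements of $N$ are incomparable.
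\end{proof}

Let $A$ be the set of atoms of $L$, and let $A_u=\{p\in A:p\leq u\}$. With the convention $\bigvee\emptyset=\hat0$, define for $u\neq\hat0$ a convex family and a polynomial by
\[
\MT_u=\Big\{\rho\subseteq A:\bigvee\rho=u\Big\}
\qand
P_u=\sum_i\dim\rh_i\big((\hat0,u)_L\big)\,t^{i+2}.
\]
They are related by Folkman's crosscut theorem \cite{Fol66}, in the form found in \cite[Section 3]{Yuz99}. The lattice need not be atomic. We include a proof for completeness.

\begin{lemma}[Crosscut theorem]\label{lem:crosscut}
For every $u\neq\hat0$ we have $P(\MT_u)=P_u$.
\end{lemma}

\begin{proof}
Let $\Gamma=\{\rho\subseteq A:\bigvee\rho<u\}$, and let $\Delta$ be the order complex of $(\hat0,u)_L$. On the disjoint union of $A$ and $(\hat0,u)_L$, consider the simplicial complex
\[
\MM=\Big\{\rho\sqcup c:\rho\in\Gamma,\ c\in\Delta,\ \bigvee\rho\leq v\text{ for all }v\in c\Big\}.
\]
For the projection $\MM\to\Gamma$, the fiber over $\emptyset$ is $\Delta$, and the fiber over $\rho\neq\emptyset$ is a cone with apex $\bigvee\rho\in(\hat0,u)_L$. For the projection $\MM\to\Delta$, the fiber over $\emptyset$ is $\Gamma$, and the fiber over $c\neq\emptyset$ is a cone with apex any $p\in A_{\min c}$. Hence $P(\Delta)=P(\MM)=P(\Gamma)$ by Lemma~\ref{lem:rules}.

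Finally, $\MT_u$ is obtained by removing $\Gamma$ from the full simplex on $A_u\neq\emptyset$, which is a cone. The long exact sequence gives $P(\MT_u)=tP(\Gamma)=tP(\Delta)=P_u$.
\end{proof}

\section{Complementary homologies from sets of atoms}\label{s:main}

Fix $x\in\overline L$, and note that $\MC(x)\subseteq\overline L$. For $y\in L$ define the convex families
\[
\MS_y=\Big\{\sigma\subseteq A_x:y\vee\bigvee\sigma=\hat1\Big\}
\qand
\cR_y=\Big\{\tau\subseteq A\setminus A_x:\bigvee\tau=y\Big\}.
\]

\begin{proposition}\label{prop:main}
We have
\begin{equation}\label{eq:y}
P_{\hat1}\preceq\sum_{y\in\MC(x)}P(\MS_y)\,P_y ,
\end{equation}
with equality if $\MC(x)$ is an antichain. For each $y\in\MC(x)$ we have
\begin{equation}\label{eq:z}
P(\MS_y)\preceq\sum_{z\in(\hat0,x]_L\cap\MC(y)}P_z .
\end{equation}
\end{proposition}

\begin{proof}
The map $\MT_{\hat1}\to L$ given by $\rho\mapsto\bigvee(\rho\setminus A_x)$ is order preserving, and its fiber over $y$ is $\MS_y*\cR_y$.
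\begin{itemize}
\item If $x\vee y\neq\hat1$, then $\MS_y$ is empty.
\item If $x\wedge y\neq\hat0$, choose an atom $p\leq x\wedge y$. Then $p\in A_x$, and adding $p$ to $\sigma$ or removing it does not change $y\vee\bigvee\sigma$. So $\MS_y$ is a cone.
\item Otherwise $y\in\MC(x)$. Then no atom below $y$ lies in $A_x$, so $\cR_y=\MT_y$.
\end{itemize}
By Lemmas~\ref{lem:rules} and~\ref{lem:crosscut}, the polynomial of the fiber is $0$ in the first two cases and $P(\MS_y)P_y$ in the third. Now Lemma~\ref{lem:rules}(3) gives \eqref{eq:y} and its equality case.

Let $y\in\MC(x)$ and $\sigma\in\MS_y$. The element $z=\bigvee\sigma$ satisfies $z\leq x$ and $y\vee z=\hat1$. Also $y\wedge z\leq y\wedge x=\hat0$, and $z\neq\hat0$ because $y\neq\hat1$. So $\sigma\mapsto\bigvee\sigma$ is an order preserving map from $\MS_y$ to $(\hat0,x]_L\cap\MC(y)$. Its fiber over $z$ is $\MT_z$, and the same two lemmas give \eqref{eq:z}.
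\end{proof}

Substituting \eqref{eq:z} into \eqref{eq:y} and comparing the coefficients of $t^{k+2}$ gives \eqref{eq:bound}. The theorem is read off in the same way.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By assumption $t^{k+2}$ occurs in $P_{\hat1}$. By \eqref{eq:y}, there are $y\in\MC(x)$ and integers $a,b$ with $a+b=k-2$ such that $t^{a+2}$ occurs in $P(\MS_y)$ and $t^{b+2}$ occurs in $P_y$. By \eqref{eq:z}, $t^{a+2}$ occurs in $P_z$ for some $z\in(\hat0,x]_L\cap\MC(y)$. Thus $\rh_a\big((\hat0,z)_L\big)\neq0$ and $\rh_b\big((\hat0,y)_L\big)\neq0$, which also forces $a,b\geq-1$.

If $\rh_{b'}\big((\hat0,y)_L\big)\neq0$, then $t^{a+b'+4}$ occurs in $P(\MS_y)P_y$. When $\MC(x)$ is an antichain, \eqref{eq:y} is an equality whose terms have non-negative coefficients. So $t^{a+b'+4}$ occurs in $P_{\hat1}$, that is, $\rh_{a+b'+2}(\overline L)\neq0$.
\end{proof}

We illustrate the proof on a lattice taken from \cite{Far19}.

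\begin{example}
Let $L$ consist of all unions of the sets $p_i=\{i,i+1\}$ for $1\leq i\leq4$, and let $x=p_2\cup p_3$. A set of atoms has join $\hat1$ exactly when it contains $p_1$, $p_4$ and at least one of $p_2,p_3$. So the only non-empty fiber lies over $y=p_1\cup p_4$, the unique complement of $x$, and
\[
\MS_y=\big\{\{p_2\},\{p_3\},\{p_2,p_3\}\big\},\qquad P(\MS_y)=t,\qquad P_y=t^2,\qquad P_{\hat1}=t^3 .
\]
The right side of \eqref{eq:z} is $P_{p_2}+P_{p_3}+P_x=t+t+t^2$. Theorem~\ref{thm:main} therefore holds with $z=p_2$ or $z=p_3$, but not with $z=x$.
\end{example}

\section{Complementary faces by deletion and link}\label{s:faces}

In \cite[Lemma 4.2]{FVW26}, Theorem~\ref{thm:faces} is reduced to finding two adjacent $k$-faces whose union is not a face, and these are found using a lexicographically extremal cycle. We keep the reduction and find the two faces by induction.

\begin{lemma}\label{lem:adjacent}
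If $\rh_k(\Delta)\neq0$ and $k\geq0$, then there are a set $\omega$ of $k$ vertices and two further vertices $v,w$ such that $\omega\cup\{v\}$ and $\omega\cup\{w\}$ are faces of $\Delta$, but $\omega\cup\{v,w\}$ is not.
\end{lemma}

\begin{proof}
We use induction on the number of vertices. If $k=0$, take $\omega=\emptyset$ and $v,w$ in different components. If $k\geq1$, choose a vertex $p$ and let
\[
\del(p)=\{\rho\in\Delta:p\notin\rho\}\qand\lk(p)=\{\rho\in\del(p):\rho\cup\{p\}\in\Delta\}.
\]
Lemma~\ref{lem:rules}, applied to $\rho\mapsto\rho\cap\{p\}$, gives $P(\Delta)\preceq P(\del(p))+tP(\lk(p))$. Hence $\rh_k(\del(p))\neq0$ or $\rh_{k-1}(\lk(p))\neq0$. In the first case, a triple $(\omega,v,w)$ for $\del(p)$ also serves for $\Delta$. In the second, take a triple for $\lk(p)$ and add $p$ to $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:faces}]
Take $\omega,v,w$ from Lemma~\ref{lem:adjacent}. Split $\omega$ into parts of sizes $a+1$ and $b+1$. Add $v$ to the first part to get $\sigma$, and $w$ to the second to get $\tau$. These are disjoint faces of the required dimensions whose union is not a face, so they are complements in $L$. The order complexes of $(\hat0,\sigma)_L$ and $(\hat0,\tau)_L$ subdivide the boundaries of $\sigma$ and $\tau$, which are spheres of dimensions $a$ and $b$.
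\end{proof}

\section{A bound by complementary Betti numbers}\label{s:betti}

Let $I$ be a proper monomial ideal in a polynomial ring $S$ over $\KK$. Its lcm lattice $\LCM(I)$ consists of the least common multiples of sets of minimal generators, ordered by divisibility. By \cite[Theorem 2.1]{GPW99}, for $1\neq\bu\in\LCM(I)$ we have $\beta_{i,\bu}(S/I)=\dim\rh_{i-2}\big((1,\bu)_{\LCM(I)}\big)$. So \eqref{eq:bound} gives a quantitative form of \cite[Theorem 1.4]{FVW26}.

\begin{corollary}
Let $\bx,\bm\in\LCM(I)$, where $\bx\neq1$ strictly divides $\bm$. For every $i$,
\[
\beta_{i,\bm}(S/I)\leq\sum_{(\by,\bz)}\ \sum_{\substack{a+b=i\\ a,b\geq1}}\beta_{a,\bz}(S/I)\,\beta_{b,\by}(S/I),
\]
where $(\by,\bz)$ runs over the pairs in $\LCM(I)$ with $\bz\mid\bx$, $\gcd(\bx,\by)\notin I$ and $\lcm(\by,\bz)=\bm$.
\end{corollary}

\begin{proof}
Let $L$ be the interval $[1,\bm]$ of $\LCM(I)$. In $L$ we have $\bx\wedge\by=\hat0$ exactly when no minimal generator divides both monomials, that is, when $\gcd(\bx,\by)\notin I$. The pairs in the statement are therefore those indexing the sum in \eqref{eq:bound}. Apply that inequality with $k=i-2$.
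\end{proof}

\section{The remaining question}\label{s:open}

Our proof does not answer Question~\ref{que:main}, because it does not control $a$. Varying $x$ does not remove this limitation.

\begin{example}
Let $L$ be the face lattice of a flag complex $\Delta$, so that all minimal non-faces have two elements. Let $x\in\overline L$ and $y\in\MC(x)$. Then $\MS_y$ consists of the subsets of the face $x$ that meet $W=\{v\in x:y\cup\{v\}\notin\Delta\}$. If $W\neq x$, this family is a cone with apex any vertex of $x\setminus W$. If $W=x$, it consists of all non-empty subsets of $x$, and $P(\MS_y)=t$. So the proof of Theorem~\ref{thm:main} produces $a=-1$ for every $x$, although by Theorem~\ref{thm:faces} all splittings $k-2=a+b$ are realized by complements in $L$.
\end{example}

A positive answer to Question~\ref{que:main} would thus have to use pairs of complements that contribute nothing to \eqref{eq:y}.

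\end{document}
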